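\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\risk}{\mathcal{R}_\rho}
\newcommand{\bias}{\mathrm{B}_\rho}
\newcommand{\vari}{\mathrm{V}_\rho}
\newcommand{\reg}{f^\dagger}
\newcommand{\est}{\hat f_\lambda}
\newcommand{\rx}{\rho_{\mathcal X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Clipped vs.\ unclipped spectral regularization:\\
minimax bounds under every source condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

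\begin{document}
\maketitle

\begin{abstract}
Risk bounds for general spectral regularization in kernel regression require the regularization
parameter to exceed a threshold. This restriction excludes the optimal tuning when the regression
function is rough. We prove finite-sample bounds for every value of the parameter, every bounded
kernel and every positive source exponent. For bounded regression functions, clipping the
predictions makes each regularization method of sufficient qualification minimax optimal, with no
condition on the eigenfunctions and no logarithmic loss. Without clipping this is false: in the
so-called hard regime, every estimator in the span of the observed kernel sections can miss the
minimax rate by a power of the sample size. We determine the minimax rate in this regime under any
$L^q$ constraint on the regression function. We also find the worst-case rates of kernel ridge
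regression and kernel principal component regression over bounded kernels; they differ by a
logarithmic factor, in favor of ridge regression.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(y_1,x_1),\dots,(y_n,x_n)$ be independent draws from a distribution $\rho$ on $\R\times\cX$.
Write $\rx$ for the law of $x_i$ and $\|\cdot\|_\rho$ for the norm of $L^2(\rx)$. The object to be
estimated is $\reg(x)=\E[y\mid x]$, and an estimator $\hat f$ is judged by its risk
\[
  \risk(\hat f)=\E\|\hat f-\reg\|_\rho^2 .
\]
We study estimators $\est$ obtained by regularizing the spectrum of a kernel matrix at a level
$\lambda>0$. Kernel ridge regression (KRR), kernel principal component regression (KPCR) and
gradient flow are all of this form.

Dicker, Foster and Hsu \cite{DFH} bounded the risk of such estimators by a multiple of
$\lambda^s+d_\lambda/n$ plus remainder terms. Here $s$ measures the regularity of $\reg$ and
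$d_\lambda$ is the effective dimension. Their theorem assumes that $s\ge1$, which means that $\reg$
lies in the reproducing kernel Hilbert space (RKHS). It also assumes that $\lambda$ exceeds a
threshold, which is of order $1/n$ for a general bounded kernel. Later work allowed $s<1$ but kept
the threshold. If the eigenvalues of the kernel decay like $j^{-1/b}$, then the two terms balance at
$\lambda=n^{-1/(s+b)}$, and this is below the threshold whenever $s+b<1$. The question is whether
spectral regularization attains the rate $n^{-s/(s+b)}$ for all $s>0$, without further assumptions
on the kernel.

Our main theorem (Theorem~\ref{thm:UB}) holds for all $s>0$ and all $\lambda>0$. Together with the
lower bounds of Theorem~\ref{thm:LB}, it answers this question. If $\reg$ is bounded and the
predictions are clipped, the answer is yes, for every regularization family of sufficient
qualification. If they are not clipped, the answer is no: for $s+b<1$ the best rate is $n^{-s}$,
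even with bounded, noiseless responses and a data-driven $\lambda$. If $\reg$ may be unbounded,
then no estimator at all improves on $n^{-s}$. Finally, KRR attains $n^{-s}$, whereas the
worst-case rate of KPCR with a threshold fixed in advance is exactly $(\log n/n)^s$.

\section{Related work}\label{sec:related}

For $s\ge1$, optimal rates were obtained for KRR by Caponnetto and De Vito \cite{CDV}. For the
general families of Bauer, Pereverzev and Rosasco \cite{BPR}, they were obtained in \cite{DFH} and
by Blanchard and M\"ucke \cite{BM}. Lin et al.\ \cite{LRRC} extended the optimal rate to $s+b>1$,
and otherwise obtained $n^{-s}$ up to logarithms. Under an embedding condition of order $\alpha$
(condition \eqref{emb} below), the range widens to $s+b>\alpha$. This was shown for multi-pass
stochastic gradient descent in \cite{PRB}, for KRR by Fischer and Steinwart \cite{FS}, and for
general families and unbounded $\reg$ by Zhang, Li and Lin \cite{ZLL}. Recent extensions
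\cite{WW} cover the same range. In the \emph{hard regime} $s+b\le\alpha$, the known upper bound for
general families is $n^{-s/\alpha}$ up to logarithms, and we know of no earlier matching lower
bound. Many of these papers give high-probability bounds under Bernstein-type noise conditions.
As in \cite{DFH}, our bounds are in expectation and need only a bounded noise variance.

Clipping has been analyzed for ridge regression in particular. Steinwart, Hush and Scovel
\cite{SHS} proved that clipped KRR is optimal under a sup-norm condition on the RKHS. Jun, Cutkosky
and Orabona \cite{JCO} removed that condition for a randomized, clipped variant of KRR, assuming
bounded responses and $s\le1$. They asked for similar guarantees for KRR and for lower bounds in
the noiseless case. Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ1,MVZ2} gave
logarithm-free bounds for truncated least squares and ridge-type estimators. We therefore claim no
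novelty for the ridge case of Theorem~\ref{thm:UB}(a) with bounded responses. The embedding-free
arguments in these papers use exact update formulas for ridge regression, which are not available
for a discontinuous rule such as KPCR. Kim et al.\ \cite{KFBLW} recently showed that, for Gaussian
designs, optimally tuned principal component regression dominates all monotone spectral filters.
Our lower bound for KPCR concerns non-Gaussian designs and a threshold fixed in advance, so the two
results do not conflict.

Our main tool is Lemma~\ref{lem:weight}. It shows that, after discarding expected probability mass
$O(d_\lambda/n)$, the population norm is dominated by the regularized empirical norm on the whole
RKHS. Its proof combines the lower-barrier idea of \cite{BSS,SV} with the log-determinant potential
of online regression \cite{AW}. Lemma~\ref{lem:inverse} is a multiscale form of Gross's golfing
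scheme \cite{Gross}; compare the multilevel method of Krieg \cite{Krieg}.
Proposition~\ref{prop:smooth} applies the leave-one-out analysis of \cite{Zhang03,MR} to complex
ridge parameters. Contour integrals were used to study analytic filters by Li et al.\ \cite{LGSL}.

\section{Statistical setting and assumptions}

We assume that $\reg\in L^2(\rx)$ and that $\operatorname{Var}(y\mid x)\le\sigma^2$ almost surely.
The kernel $K$ satisfies $\sup_xK(x,x)\le\kappa^2$ and has a pointwise expansion
\[
  K(x,x')=\sum_j t_j^2\psi_j(x)\psi_j(x') ,
\]
where $t_1^2\ge t_2^2\ge\dots>0$ and $\{\psi_j\}$ is a finite or countable orthonormal system in
$L^2(\rx)$. The functions $t_j\psi_j$ form an orthonormal basis of the RKHS $\cH$, whose inner
product we denote by $\ip\cdot\cdot$. The effective dimension is
$d_\lambda=\sum_jt_j^2/(t_j^2+\lambda)$.

For $s>0$, let $\cH^s$ consist of the functions $f=\sum_j\theta_j\psi_j$ with
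\[
  \|f\|_s^2=\sum_j\theta_j^2/t_j^{2s}<\infty .
\]
Thus $\cH^1=\cH$, and the assumption $\reg\in\cH^s$ is a \emph{source condition}. We also use the
approximation error
\[
  A(\lambda)=\min_{h\in\cH}\bigl\{\|\reg-h\|_\rho^2+\lambda\|h\|_\cH^2\bigr\}.
\]
If $\reg=\sum_j\theta_j\psi_j\in\cH^s$ and $s\le1$, then
\begin{equation}\label{approx}
  A(\lambda)=\sum_j\frac{\lambda\theta_j^2}{t_j^2+\lambda}\le\|\reg\|_s^2\lambda^s .
\end{equation}

Some statements refer to the \emph{embedding condition} of order $\alpha\in(0,1]$:
\begin{equation}\label{emb}
  \sup_x\sum_jt_j^{2\alpha}\psi_j(x)^2\le\kappa_\alpha^2 .
\end{equation}
For $\alpha=1$ this is no restriction, since we may take $\kappa_1=\kappa$. Integrating
\eqref{emb} shows that $t_1^{2\alpha}\le\kappa_\alpha^2$. In the notation of \cite{DFH},
$s=1+\zeta$ and $\alpha=1-\delta$.

\section{Regularization}

\subsection{Operators of interest}

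Put $K_x=K(x,\cdot)$ and let $P_x$ be the rank-one operator $u\mapsto u(x)K_x$ on $\cH$. The
population and empirical covariance operators are
\[
  T=\int P_x\,d\rx(x),\qquad T_X=\frac1n\sum_{i=1}^nP_{x_i}.
\]
The eigenvalues of $T$ are the $t_j^2$, and $\ip u{Tu}=\|u\|_\rho^2$. Let
$S_Xu=(u(x_i))_{i\le n}$ and $S_X^*\mathbf v=n^{-1}\sum_iv_iK_{x_i}$. These maps are adjoint when
$\R^n$ carries the normalized inner product, and $T_X=S_X^*S_X$. We abbreviate $T+\lambda I$ to
$T+\lambda$, and write $\preceq$ for the positive semidefinite order. Since
$t^2/(t^2+\lambda)\le(t^2/\lambda)^\alpha$, condition \eqref{emb} gives
\begin{equation}\label{lev}
  d_\lambda\le\sup_x\ip{K_x}{(T+\lambda)^{-1}K_x}\le\kappa_\alpha^2\lambda^{-\alpha}.
\end{equation}

\subsection{Basic definitions}

A \emph{regularization family} consists of measurable functions
$g_\lambda\colon[0,\kappa^2]\to[0,\infty)$, $\lambda>0$, such that $tg_\lambda(t)\le1$ and
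$g_\lambda(t)\le1/\lambda$. The residual $r_\lambda(t)=1-tg_\lambda(t)$ takes values in $[0,1]$.
The family has \emph{qualification at least $\xi$} if $r_\lambda(t)t^\xi\le\lambda^\xi$ for all $t$
and $\lambda$; the same inequality then holds for all smaller nonnegative exponents. Our examples
are
\[
  g_\lambda(t)=\frac1{t+\lambda}\ \ \text{(KRR)},\qquad
  g_\lambda(t)=\frac{\ind{t\ge\lambda}}t\ \ \text{(KPCR)},\qquad
  g_\lambda(t)=\frac{1-e^{-t/\lambda}}t\ \ \text{(gradient flow)}.
\]
All three have qualification at least $1$, and KPCR has every qualification.

\subsection{Estimators}

The regularized estimator is $\est=g_\lambda(T_X)S_X^*\mathbf y$, where
$\mathbf y=(y_i)_{i\le n}$. Its \emph{clipped} version is $\pi_M\est$, where
$\pi_M(t)=\max\{-M,\min\{t,M\}\}$ acts pointwise.

We call $\hat f$ a \emph{span estimator} if it always lies in the linear span of
$K_{x_1},\dots,K_{x_n}$. This class includes $\est$ with any data-driven $\lambda$. It also includes
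conjugate gradient methods, stochastic gradient descent started at zero, and Nystr\"om methods
with centers drawn from the sample.

\section{Main results}

\subsection{General bound on the risk}

\begin{theorem}\label{thm:UB}
Let $\reg\in\cH^s$ for some $s>0$, and let $\{g_\lambda\}$ have qualification at least
$\max\{s,1\}/2$. The following bounds hold for all $n\ge1$ and all $\lambda>0$.
\begin{enumerate}
\item[(a)] For every $M>0$,
\[
  \risk(\pi_M\est)\le C_s\Bigl\{\|\reg\|_s^2\lambda^s+\frac{(\sigma^2+M^2)d_\lambda}n
  +\|\reg-\pi_M\reg\|_\rho^2+\ind{s>1}\frac{\kappa^{2s}\|\reg\|_s^2}n\Bigr\}.
\]
\item[(b)] Assume \eqref{emb}, and set $\nu=(\kappa_\alpha^2/n)^{1/\alpha}$ and
$\mu=\nu\,\{\log(e+d_\nu)\}^{1/\alpha}$. Then
\[
  \risk(\est)\le C_{s,\alpha}\Bigl\{\Bigl(1+\frac\mu\lambda\Bigr)^{\max\{s,1\}}\|\reg\|_s^2\lambda^s
  +\Bigl(1+\frac\nu\lambda\Bigr)\frac{\sigma^2d_\lambda}n
  +\ind{s>2}\frac{\kappa^{2s}\|\reg\|_s^2}n\Bigr\}.
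\]
\end{enumerate}
The constants depend only on their subscripts.
\end{theorem}

The proof is in Appendix~\ref{app:UB}. If $|\reg|\le M$ and $s\le1$, then part (a) reduces to its
first two terms, and the kernel enters only through $d_\lambda$ and the source norm. Part (b)
concerns the estimator of \cite[Theorem 1]{DFH}. It allows $s<1$ and arbitrary $\lambda$, and for
$\lambda\ge\mu$ it yields the leading terms of that theorem with no exponential remainder. By
\eqref{lev} we have $d_\nu\le n$, so the logarithm in $\mu$ is at most $\log(e+n)$.

\begin{remark}
The proof for $s\le1$ uses the source condition only through \eqref{approx}. Hence, for an
arbitrary $\reg\in L^2(\rx)$, both bounds hold with $s=1$ and with $A(\lambda)$ in place of
$\|\reg\|_s^2\lambda^s$. These are oracle inequalities for general regularization families, a
direction suggested in \cite[Section 3]{DFH}.
\end{remark}

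\subsection{Lower bounds}

For $s>0$, $0<b<\alpha\le1$ and $2\le q\le\infty$, let $\cP_q=\cP_q(s,b,\alpha)$ be the class of
pairs $(K,\rho)$ that satisfy \eqref{emb} with $\kappa_\alpha=1$ and
\[
  t_j^2\le j^{-1/b},\qquad\|\reg\|_s\le1,\qquad\|\reg\|_{L^q(\rx)}\le1,\qquad\sigma\le1 .
\]
These conditions imply $K(x,x)\le1$. The $L^q$ constraint is vacuous when $q=2$. Define
\begin{equation}\label{gamma}
  \gamma=\min\Bigl\{\alpha,\ s+b+\frac{2s}{q-2}\Bigr\},
\end{equation}
where the fraction is $\infty$ for $q=2$ and $0$ for $q=\infty$.

\begin{theorem}\label{thm:LB}
Let $s\le1$. There are $c>0$ and $n_*$, depending only on $(s,b,\alpha,q)$, such that the following
hold for $n\ge n_*$, even if the suprema are restricted to noiseless problems.
\begin{enumerate}
\item[(a)] Every estimator satisfies $\sup_{\cP_q}\risk(\hat f)\ge cn^{-s/\gamma}$.
\item[(b)] Every span estimator satisfies $\sup_{\cP_\infty}\risk(\hat f)\ge cn^{-s/\alpha}$.
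\item[(c)] For every $\lambda\in(0,1]$, KPCR satisfies
\[
  \sup_{\cP_\infty}\risk(\est)\ge c\Bigl(1+\frac{(\log n/n)^{1/\alpha}}\lambda\Bigr)\lambda^s .
\]
For $\lambda>1$ the supremum is at least $c$.
\end{enumerate}
In (a) and (b), one kernel and one marginal distribution, with $t_j^2\asymp j^{-1/b}$, serve for
all $n$, and the estimator may know both.
\end{theorem}

Theorem~\ref{thm:LB} is proved in Appendix~\ref{app:LB}. Part (c) shows that, for $s\le1$, the
first term in Theorem~\ref{thm:UB}(b) has the correct worst-case order for every $\lambda\le1$,
including its logarithm. For $\alpha=1$ and $q=\infty$, part (a) gives $n^{-s/\min\{1,s+b\}}$. This
is the exponent of the noiseless upper bound in \cite{JCO}, whose optimality was left open there.

\subsection{Removing the logarithm}

The logarithm is necessary for KPCR, but other estimators can avoid it. The next two propositions
are proved in Appendix~\ref{app:props}. The KRR case of the first is essentially known
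\cite{Zhang03,MR}.

\begin{proposition}\label{prop:smooth}
For KRR and for gradient flow there is an absolute constant $C$ such that, for all $n$ and
$\lambda$,
\[
  \risk(\est)\le C\Bigl(1+\frac{\kappa^2}{n\lambda}\Bigr)^2
  \Bigl\{A(\lambda)+\frac{\sigma^2d_\lambda}n\Bigr\}.
\]
\end{proposition}

To exploit \eqref{emb} with $\alpha<1$, we let the regularization level depend on the test point.
Put $\lambda_j=2^j(C_0/n)^{1/\alpha}$ for $j\ge0$. For each $j$ with $\lambda_j<1$, reserve a
separate block of
\begin{equation}\label{blocks}
  n_j=\lfloor(1-2^{-\alpha})2^{-j\alpha}n\rfloor
\end{equation}
observations; note that $\sum_jn_j\le n$. Let $T_j$ be the empirical covariance operator of block
$j$, and let $\hat f_j$ be the KRR estimator computed from that block with parameter $\lambda_j$.
Define $\tilde f(x)=\hat f_j(x)$ for the first $j$ such that
$\ip{K_x}{(T_j+\lambda_j)^{-1}K_x}\le n_j$, and $\tilde f(x)=0$ if there is no such $j$.

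\begin{proposition}\label{prop:gated}
If $s+b\le\alpha$ and $C_0$ is a sufficiently large constant depending only on $\alpha$, then
$\sup_{\cP_2}\risk(\tilde f)=O(n^{-s/\alpha})$.
\end{proposition}

\subsection{Implications for polynomial and exponential eigenvalue decay}

On $\cP_q$ we have $d_\lambda\le\int_0^\infty(1+\lambda u^{1/b})^{-1}du=C_b\lambda^{-b}$. When
$s+b>\alpha$, Theorem~\ref{thm:UB}(b) with $\lambda=n^{-1/(s+b)}$ recovers the known rate
$n^{-s/(s+b)}$. The next corollary covers the remaining range.

\begin{corollary}\label{cor:poly}
Let $s+b\le\alpha$ and $2\le q\le\infty$. The following statements concern the worst-case risk over
$\cP_q$, up to constants depending on $(s,b,\alpha,q)$.
\begin{enumerate}
\item[(i)] The minimax risk is of order $n^{-s/\gamma}$, with $\gamma$ as in \eqref{gamma}. If
$s+b+2s/(q-2)\le\alpha$, and in particular if $q=\infty$, it is attained by $\pi_M\est$ for every
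regularization family of qualification at least $1/2$.
\item[(ii)] KPCR with the best deterministic $\lambda=\lambda_n$ has risk of order
$(\log n/n)^{s/\alpha}$.
\item[(iii)] If $\alpha=1$, then KRR and gradient flow with $\lambda=1/n$ have risk of order
$n^{-s}$, and no span estimator does better.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:LB}, the inclusion $\cP_\infty\subseteq\cP_q$, and
the inequality $(1+u/\lambda)\lambda^s\ge u^s$ for $u>0$ and $s\le1$.

For the upper bound in (i), suppose first that $\gamma=s+b+2s/(q-2)$. Take $\lambda=n^{-1/\gamma}$
and $M=\lambda^{-s/(q-2)}\ge1$ in Theorem~\ref{thm:UB}(a). Then $M^2\lambda^{-b}/n=\lambda^s$. The
clipping error is at most $M^{2-q}=\lambda^s$ if $q<\infty$, and it is zero if $q=\infty$. In the
other case $\gamma=\alpha$, and Proposition~\ref{prop:gated} applies. For (ii), take
$\lambda=(\log n/n)^{1/\alpha}$ in Theorem~\ref{thm:UB}(b) and use
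$d_\lambda/n\le C\lambda^{\alpha-b}\le C\lambda^s$. For (iii), use Proposition~\ref{prop:smooth}.
\end{proof}

For general bounded kernels ($\alpha=1$) and $s+b\le1$, the exact orders are therefore as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & bounded $\reg$ ($q=\infty$) & unrestricted $\reg$ ($q=2$)\\ \hline
Minimax risk & $n^{-s/(s+b)}$, attained by clipping & $n^{-s}$\\ \hline
KRR, gradient flow, best span estimator & $n^{-s}$ & $n^{-s}$\\ \hline
KPCR & $(\log n/n)^s$ & $(\log n/n)^s$\\ \hline
\end{tabular}
\end{center}

For exponential and Gaussian-type decay, \cite[Corollaries 2 and 3]{DFH} assume $\reg\in\cH$ and
\eqref{emb} with $\alpha<1$. The second assumption can be dropped. After clipping, the first can be
replaced by boundedness together with any source condition.

\begin{corollary}\label{cor:exp}
Suppose that $t_j^2\le Ce^{-cj^a}$ for some $C,c,a>0$, and that $\{g_\lambda\}$ has qualification at
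least $1/2$. The rate $O((\log n)^{1/a}/n)$ is attained
\begin{enumerate}
\item[(i)] by $\est$ with $\lambda=(\log n)^{1/a}/n$, if $\reg\in\cH$;
\item[(ii)] by $\pi_M\est$ with $\lambda=n^{-1/s}$, if $|\reg|\le M$ and $\reg\in\cH^s$ for some
$s\in(0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $d_\lambda=O(\{\log(1/\lambda)\}^{1/a})$ as $\lambda\to0$. With $\alpha=1$ this gives
$\mu=O(\log\log n/n)$. Apply parts (b) and (a) of Theorem~\ref{thm:UB}, respectively.
\end{proof}

\begin{remark}
Deleting the sets $I_k$ from the construction in Appendix~\ref{app:LB} leaves the proof of
Theorem~\ref{thm:LB}(b) intact and makes the eigenvalues decay exponentially. Take $\alpha=1$ and
$s<1$. For that kernel and bounded targets, every span estimator has worst-case risk at least
$cn^{-s}$, while clipping achieves $O(\log n/n)$.
\end{remark}

\section{Discussion}

The threshold on $\lambda$ in earlier analyses reflects a real limitation of unclipped estimators.
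Their excess error can be confined to inputs of expected probability $O(d_\lambda/n)$, and this is
why clipping removes it for all regularization families at once. The minimax rate in the hard
regime then depends on how large $\reg$ can be on such inputs, which is what the exponent
\eqref{gamma} records.

Some points are not settled here. For $\alpha<1$, we determine the worst-case rate of unmodified
KRR only up to the factor $(\log n)^{s/\alpha}$. The logarithmic lower bound for KPCR does not cover
data-driven thresholds, although the polynomial lower bound does. The terms of order $1/n$ in
Theorem~\ref{thm:UB} are not claimed to be sharp, and our choices of $\lambda$ and $M$ use the
parameters of the class.

\appendix

\section{Proof of Theorem~\ref{thm:UB}}\label{app:UB}

For every $\lambda$, the estimator is easy to control in the regularized empirical norm
\[
  \|u\|_X^2=\ip u{(T_X+\lambda)u}=\frac1n\sum_{i=1}^nu(x_i)^2+\lambda\|u\|_\cH^2 .
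\]
The work lies in passing from this norm to $\|\cdot\|_\rho$. The standard facts (F1)--(F4) used
below are listed in Appendix~\ref{app:support}.

\subsection{Bias-variance decomposition}

Let $\mathbf f=(\reg(x_i))_{i\le n}$, and write $\est=\bar f+\eta$, where
\[
  \bar f=g_\lambda(T_X)S_X^*\mathbf f,\qquad\eta=g_\lambda(T_X)S_X^*(\mathbf y-\mathbf f).
\]
Given the inputs, the coordinates of $\mathbf y-\mathbf f$ are independent and centered, with
variance at most $\sigma^2$. Therefore
\[
  \risk(\est)=\bias+\vari,\qquad\bias=\E\|\bar f-\reg\|_\rho^2,\qquad\vari=\E\|\eta\|_\rho^2 .
\]
Since $(t+\lambda)g_\lambda(t)\le2$ and $tg_\lambda(t)\le1$,
\begin{equation}\label{gbd}
  (t+\lambda)\,t\,g_\lambda(t)^2\le\min\Bigl\{2,\frac{4t}{t+\lambda}\Bigr\}.
\end{equation}
Treating $t\le m$ and $t>m$ separately, the qualification assumption gives
\begin{equation}\label{rbd}
  (t+m)^\xi r_\lambda(t)\le(2m)^\xi\qquad\text{for }m\ge\lambda\text{ and }0\le\xi\le\max\{s,1\}/2 .
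\end{equation}

\subsection{Probabilistic bounds}

\begin{lemma}\label{lem:weight}
For every $n\ge1$ and $\lambda>0$ there is a function $w\colon\cX\to[0,1]$, depending on
$x_1,\dots,x_n$, such that for every sample
\[
  \int wu^2\,d\rx\le8\|u\|_X^2\quad\text{for all }u\in\cH,
\]
and such that $\E\int(1-w)\,d\rx\le10\,d_\lambda/n$.
\end{lemma}

\begin{proof}
Let $n_0=\lfloor n/2\rfloor$, $k=n-n_0$ and $z_i=x_{n_0+i}$. Start from
$D_0=n\lambda I+\sum_{j\le n_0}P_{x_j}$. For $i=1,\dots,k$, define
\begin{gather*}
  \ell_i(x)=\ip{K_x}{D_{i-1}^{-1}K_x},\qquad w_i=\frac1{1+\ell_i},\qquad
  \Sigma_i=\int w_i(x)P_x\,d\rx(x),\\
  D_i=D_{i-1}+w_i(z_i)P_{z_i}-\tfrac14\Sigma_i .
\end{gather*}
The function $w_i$ depends only on the observations preceding $z_i$. Since $w_i\ell_i=1-w_i$,
\[
  a_i:=\int(1-w_i)\,d\rx=\tr(D_{i-1}^{-1}\Sigma_i)\le1 .
\]
Hence $\Sigma_i\preceq D_{i-1}$ and $D_i\succeq\frac34D_{i-1}$. By induction, every $D_i$ is
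positive and boundedly invertible, so the recursion is well defined.

Set $w=k^{-1}\sum_iw_i$. The inequality $D_k\succeq0$ implies
$\frac14\sum_i\Sigma_i\preceq n(T_X+\lambda)$. As $k\ge n/2$, this proves the first claim. For the
second, we bound the growth of the potential $\Psi(D)=\log\det(D/(n\lambda))$ from both sides; see
(F3).

\emph{Lower bound on the growth.} Let $G=D_{i-1}^{-1/2}\Sigma_iD_{i-1}^{-1/2}$ and
$v=w_i(z_i)^{1/2}D_{i-1}^{-1/2}K_{z_i}$. The eigenvalues of $G$ lie in $[0,1]$ and sum to $a_i$.
The quantity $\|v\|_\cH^2=1-w_i(z_i)$ lies in $[0,1]$ and has conditional mean $a_i$ given the
preceding observations. By concavity, $\log(1-u/4)\ge u\log\frac34$ and $\log(1+u)\ge u\log2$ on
$[0,1]$. Thus
\[
  \Psi(D_i)-\Psi(D_{i-1})=\log\det(I-G/4)+\log\bigl(1+\ip v{(I-G/4)^{-1}v}\bigr)
  \ge a_i\log\tfrac34+\|v\|_\cH^2\log2 .
\]
Summing and taking expectations gives
\begin{equation}\label{potlow}
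  \E[\Psi(D_k)-\Psi(D_0)]\ge\log(3/2)\sum_{i=1}^k\E a_i .
\end{equation}

\emph{Upper bound on the growth.} The operator $\bar D_i=D_0+\sum_{j\le i}w_j(z_j)P_{z_j}$
dominates both $D_i$ and $D_0$. Therefore
\[
  \Psi(\bar D_i)-\Psi(\bar D_{i-1})\le w_i(z_i)\ip{K_{z_i}}{\bar D_{i-1}^{-1}K_{z_i}}
  \le\min\{1,\ell_1(z_i)\}\le2\bigl(1-w_1(z_i)\bigr).
\]
Each $z_i$ is independent of $D_0$, and $\Psi(D_k)\le\Psi(\bar D_k)$. It follows that
\begin{equation}\label{potup}
  \E[\Psi(D_k)-\Psi(D_0)]\le2k\,\E a_1 .
\end{equation}

Finally, let $S=\sum_{j\le n_0+1}P_{x_j}$. The Sherman--Morrison formula gives
$1-w_1(z_1)=\ip{K_{z_1}}{(S+n\lambda)^{-1}K_{z_1}}$. By exchangeability and (F2),
\[
  \E a_1=\frac{\E\tr\{S(S+n\lambda)^{-1}\}}{n_0+1}
  \le\sum_j\frac{t_j^2}{(n_0+1)t_j^2+n\lambda}\le\frac{2d_\lambda}n .
\]
Combine this with \eqref{potlow} and \eqref{potup}, and note that $4/\log(3/2)<10$.
\end{proof}

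The next two lemmas assume \eqref{emb}, with $\nu$ and $\mu$ as in Theorem~\ref{thm:UB}(b).

\begin{lemma}\label{lem:inverse}
For every $\lambda>0$, we have
$\E(T_X+\lambda)^{-1}\preceq C_\alpha(1+\nu/\lambda)(T+\lambda)^{-1}$.
\end{lemma}

\begin{proof}
Put $\theta=1-2^{-\alpha}$. For $m\ge\lambda$ we have
$(T_X+\lambda)^{-1}\preceq(m/\lambda)(T_X+m)^{-1}$ and $(T+m)^{-1}\preceq(T+\lambda)^{-1}$. It
therefore suffices to prove $\E(T_X+\lambda)^{-1}\preceq C_\alpha(T+\lambda)^{-1}$ when
$\lambda\ge(32/\theta)^{1/\alpha}\nu$.

Let $\lambda_j=2^j\lambda$, and let $J\ge0$ be the first index with
$\lambda_J^\alpha\ge\kappa_\alpha^2$; in particular $\lambda_J\ge t_1^2$. For $j<J$, take disjoint
blocks of the sample with sizes $n_j$ as in \eqref{blocks} and covariance operators $T_j$. For these
$j$ we have $\theta2^{-j\alpha}n\ge32\kappa_\alpha^2\lambda_j^{-\alpha}\ge32$, so rounding down
loses at most a factor of two. Since also $T_j\preceq(n/n_j)T_X$,
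\begin{equation}\label{blockbd}
  n_j\ge16\kappa_\alpha^2\lambda_j^{-\alpha},\qquad
  T_j+\lambda_j\preceq\frac{2^{j+1}}\theta(T_X+\lambda).
\end{equation}
Fix $u_0\in\cH$. Define $v_j=(T+\lambda_j)^{-1}u_j$ and $u_{j+1}=(T-T_j)v_j$ for $j<J$. Then
\begin{equation}\label{golf}
  u_0=\sum_{j<J}(T_j+\lambda_j)v_j+u_J .
\end{equation}
Let $b_j=\E\ip{u_j}{(T+\lambda_j)^{-1}u_j}$. Given the earlier blocks, $u_{j+1}$ is an average of
$n_j$ independent centered vectors $Tv_j-v_j(x_i)K_{x_i}$. By \eqref{lev} and \eqref{blockbd},
\[
  b_{j+1}\le\E\ip{u_{j+1}}{(T+\lambda_j)^{-1}u_{j+1}}
  \le\frac{\kappa_\alpha^2\lambda_j^{-\alpha}}{n_j}\,\E\|v_j\|_\rho^2\le\frac{b_j}{16}.
\]
Now equip random vectors with the norm $N(u)=\{\E\ip u{(T_X+\lambda)^{-1}u}\}^{1/2}$. By
\eqref{blockbd} and the independence of $v_j$ and $T_j$,
\[
  N\bigl((T_j+\lambda_j)v_j\bigr)^2\le\frac{2^{j+1}}\theta\,\E\ip{v_j}{(T_j+\lambda_j)v_j}
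  =\frac{2^{j+1}}\theta\,b_j .
\]
Also $N(u_J)^2\le\lambda^{-1}\E\|u_J\|_\cH^2\le2^{J+1}b_J$. The triangle inequality in
\eqref{golf} now gives $N(u_0)\le(2b_0/\theta)^{1/2}\sum_{j\ge0}8^{-j/2}$, as required.
\end{proof}

Let $\hat\mu_i$ be the least $m\ge0$ such that $T\preceq\frac4n\sum_{j\ne i}P_{x_j}+mI$, and put
$\hat\mu=\min_i\hat\mu_i$. Then $\hat\mu_i$ is independent of $x_i$, and
\begin{equation}\label{muhat}
  T\preceq4T_X+\hat\mu I .
\end{equation}

\begin{lemma}\label{lem:mu}
For every $p>0$, we have $\E\hat\mu_i^p\le C_{p,\alpha}\mu^p$.
\end{lemma}

\begin{proof}
Let $m=u\mu$ with $u^\alpha\ge40$, and let $L=\log(e+d_\nu)\ge1$. Then
$nm^\alpha/\kappa_\alpha^2=u^\alpha L$. If $m^\alpha>\kappa_\alpha^2$, then
$\hat\mu_i\le t_1^2<m$. Otherwise $n\ge40$, and Lemma~\ref{lem:DFH} applies to the covariance
operator $T'$ of the other $n-1\ge n/2$ observations. Outside the event in that lemma,
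$T\preceq2T'+mI$, and hence $\hat\mu_i\le m$. Since $d_m\le d_\nu\le e^L$,
\[
  P(\hat\mu_i>u\mu)\le4\exp\bigl(L-\tfrac3{56}u^\alpha L\bigr)\le4e^{-u^\alpha/40}.
\]
Integrating this tail bound proves the lemma.
\end{proof}

\subsection{Bias bound}

Let $h$ attain the minimum defining $A(\lambda)$. We have
\[
  \bar f-h=-r_\lambda(T_X)h+g_\lambda(T_X)S_X^*(\mathbf f-S_Xh).
\]
By \eqref{rbd}, $\|(T_X+\lambda)^{1/2}r_\lambda(T_X)\|^2\le2\lambda$. By \eqref{gbd},
$\|(T_X+\lambda)^{1/2}g_\lambda(T_X)S_X^*\|^2\le2$. Therefore
\begin{equation}\label{insample}
  \|\bar f-h\|_X^2\le\frac4n\sum_{i=1}^n\bigl\{(\reg-h)(x_i)^2+\lambda\|h\|_\cH^2\bigr\},
\end{equation}
and the right side has expectation $4A(\lambda)$.

\begin{lemma}\label{lem:bias}
Under \eqref{emb}, $\bias\le C_\alpha(1+\mu/\lambda)A(\lambda)$. If $s>1$, then also
\[
  \bias\le C_{s,\alpha}\|\reg\|_s^2\bigl\{(\lambda+\mu)^s+\ind{s>2}\kappa^{2s}/n\bigr\}.
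\]
\end{lemma}

\begin{proof}
By \eqref{muhat}, $\|u\|_\rho^2\le(4+\hat\mu/\lambda)\|u\|_X^2$ for all $u\in\cH$. Apply this to
$u=\bar f-h$, and in the $i$th summand of \eqref{insample} bound $\hat\mu$ by $\hat\mu_i$.
Independence gives
\[
  \E\|\bar f-h\|_\rho^2\le4(4+\E\hat\mu_1/\lambda)A(\lambda).
\]
The first claim follows from Lemma~\ref{lem:mu} and $\|h-\reg\|_\rho^2\le A(\lambda)$.

Now let $\zeta=s-1>0$ and $m=\lambda+\hat\mu$. We have $\reg=T^{\zeta/2}u$ with
$\|u\|_\cH=\|\reg\|_s$, and $\bar f-\reg=-r_\lambda(T_X)\reg$. Since $T\preceq4(T_X+m)$,
\[
  \|\bar f-\reg\|_\rho^2\le4\|\reg\|_s^2Q^2,\qquad
  Q=\|(T_X+m)^{1/2}r_\lambda(T_X)T^{\zeta/2}\| .
\]

\emph{Case 1: $s\le2$.} By (F1), $\|(T_X+m)^{-\zeta/2}T^{\zeta/2}\|\le2$. Hence \eqref{rbd} gives
$Q\le2(2m)^{s/2}$.

\emph{Case 2: $s>2$.} We use the splitting from \cite[Lemma 3]{DFH}. Replacing $T^{\zeta/2}$ by
$(T+m)^{\zeta/2}$ can only increase $Q$. Adding and subtracting $(T_X+m)^{\zeta/2}$ and using
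\eqref{rbd}, we get
\[
  Q\le(2m)^{s/2}+(2m)^{1/2}\|(T+m)^{\zeta/2}-(T_X+m)^{\zeta/2}\| .
\]
On $[0,\kappa^2]$, the derivative of $(t+m)^{\zeta/2}$ is at most
$\frac\zeta2m^{-1/2}(\kappa^2+m)^{(s-2)/2}$. By (F4),
\[
  Q^2\le C_s\bigl\{m^s+(\kappa^2+m)^{s-2}\|T-T_X\|_\HS^2\bigr\}
  \le C_s'\bigl\{m^s+\kappa^{2s-4}\|T-T_X\|_\HS^2\bigr\}.
\]
When $m>\kappa^2$, the last step uses $\|T-T_X\|_\HS\le2\kappa^2$. The $P_{x_i}$ are independent
with Hilbert--Schmidt norm at most $\kappa^2$, so $\E\|T-T_X\|_\HS^2\le\kappa^4/n$.

In both cases, Lemma~\ref{lem:mu} gives $\E m^s\le C_{s,\alpha}(\lambda+\mu)^s$.
\end{proof}

\subsection{Variance bound}

\begin{lemma}\label{lem:var}
We have $\E\|\eta\|_X^2\le4\sigma^2d_\lambda/n$. Under \eqref{emb}, we also have
$\vari\le C_\alpha(1+\nu/\lambda)\sigma^2d_\lambda/n$.
\end{lemma}

\begin{proof}
If $W\succeq0$ depends only on the inputs, then
$\E\ip\eta{W\eta}\le(\sigma^2/n)\,\E\tr\{Wg_\lambda(T_X)^2T_X\}$. For $W=T_X+\lambda$, inequality
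\eqref{gbd} bounds the trace by $4\tr\{T_X(T_X+\lambda)^{-1}\}$, and (F2) applies. For $W=T$, it
bounds the trace by $2\tr\{T(T_X+\lambda)^{-1}\}$, and Lemma~\ref{lem:inverse} applies.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:UB}}

Part (b) follows from Lemmas~\ref{lem:bias} and~\ref{lem:var} and from \eqref{approx}.

For part (a), suppose that $\est-\reg=u+v$ with $u\in\cH$, and let $w$ be the weight from
Lemma~\ref{lem:weight}. The function $(\pi_M\est-\pi_M\reg)^2$ is bounded both by $(u+v)^2$ and by
$4M^2$. It is therefore at most $2wu^2+2v^2+4M^2(1-w)$. Lemma~\ref{lem:weight} gives
\begin{equation}\label{clip}
  \risk(\pi_M\est)\le32\,\E\|u\|_X^2+4\,\E\|v\|_\rho^2+\frac{80M^2d_\lambda}n
  +2\|\reg-\pi_M\reg\|_\rho^2 .
\end{equation}

If $s\le1$, take $u=(\bar f-h)+\eta$ and $v=h-\reg$. By \eqref{insample} and Lemma~\ref{lem:var},
$\E\|u\|_X^2\le4A(\lambda)+4\sigma^2d_\lambda/n$. Also $\|v\|_\rho^2\le A(\lambda)$, and
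\eqref{approx} completes this case.

If $s>1$, take $u=\eta$ and $v=\bar f-\reg$, so that $\E\|v\|_\rho^2=\bias$. Apply
Lemma~\ref{lem:var}, and Lemma~\ref{lem:bias} with $\alpha=1$. Since $s>1$,
\[
  \mu^s\le\kappa^{2s}\{\log(e+n)/n\}^s\le C_s\kappa^{2s}/n,
\]
and \eqref{clip} gives the stated bound. \qed

\section{Proof of Theorem~\ref{thm:LB}}\label{app:LB}

Throughout this appendix $y=\reg(x)$.

\subsection{A single kernel for parts (a) and (b)}

For $k\ge1$, put $\tau_k=2^{-k}$. \emph{Level $k$} consists of a set $I_k$ of
$\lceil\tau_k^{-b}\rceil$ points and two further points $u_k,v_k$. Let $\cX$ be the disjoint union
of the levels, with masses
\[
  \rx(x)=c_0\tau_k^\gamma\ \ (x\in I_k),\qquad\rx(u_k)=c_0\tau_k^\alpha,\qquad
  \rx(v_k)=c_0\tau_k^{\min\{s,\alpha\}} .
\]
Because $\gamma>b$, we can choose $c_0>0$ to make the total mass one.

We specify $K$ through the matrix $L(x,x')=\{\rx(x)\rx(x')\}^{1/2}K(x,x')$, which represents the
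integral operator of $K$ in the orthonormal basis of normalized indicators. Let $L$ be block
diagonal, with blocks
\[
  c_1\tau_kI\ \text{ on }I_k,\qquad
  c_1\tau_k\begin{pmatrix}1&1\\1&2\end{pmatrix}\text{ on }(u_k,v_k).
\]
Level $k$ contributes $\lceil\tau_k^{-b}\rceil+2$ eigenvalues, all in $[c_1\tau_k/3,3c_1\tau_k]$.
Hence $t_j^2\asymp c_1j^{-1/b}$. Each point of level $k$ has mass at least $c_0\tau_k^\alpha$, so
the sum in \eqref{emb} equals $L^\alpha(x,x)/\rx(x)\le(3c_1)^\alpha/c_0$. Thus the kernel meets the
requirements of $\cP_q$ if $c_1$ is small. Moreover, every $f$ supported on level $k$ satisfies
\begin{equation}\label{levelnorm}
  \|f\|_s^2\le\{3/(c_1\tau_k)\}^s\|f\|_\rho^2 .
\end{equation}

\emph{Part (a).} Take the least $k$ with $nc_0\tau_k^\gamma\le1/2$, so that
$\tau_k\ge cn^{-1/\gamma}$. Let $\reg$ vanish off $I_k$ and take independent, uniformly random
values $\pm a$ on $I_k$, where $a^2=c_2\tau_k^{s+b-\gamma}$. Then
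\[
  c_0c_2\tau_k^s\le\|\reg\|_\rho^2\le2c_0c_2\tau_k^s .
\]
If $q=\infty$, then $\gamma\le s+b$ and $a^2\le c_2$. If $q<\infty$, then
\[
  \|\reg\|_{L^q}^q=a^{q-2}\|\reg\|_\rho^2\le2c_0c_2^{q/2}\tau_k^{\,s-(\gamma-s-b)(q-2)/2},
\]
and the exponent of $\tau_k$ is nonnegative by \eqref{gamma}. In view of \eqref{levelnorm}, all
these problems lie in $\cP_q$ when $c_2$ is a small constant.

Each $x\in I_k$ is absent from the sample with probability at least $1/2$. On that event the sign
of $\reg(x)$ is independent of the data, so any estimator has mean squared error at least $a^2$ at
$x$. The risk averaged over the signs is therefore at least $c_0c_2\tau_k^s/2$, which proves (a).

\emph{Part (b).} Take the least $k$ with $nc_0\tau_k^\alpha\le1/2$, so that
$\tau_k\ge cn^{-1/\alpha}$. Let $\reg$ vanish except at $v_k$, where
$\reg(v_k)^2=c_2\tau_k^{s-\min\{s,\alpha\}}$. Then $\|\reg\|_\rho^2=c_0c_2\tau_k^s$, and the problem
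lies in $\cP_\infty$ for small $c_2$.

With probability at least $1/2$, the point $u_k$ is not sampled. On that event, the restriction of
a span estimator to $\{u_k,v_k\}$ is a multiple of $K_{v_k}$. In orthonormal coordinates it is a
multiple of $(1,2)$, whereas $\reg$ is a multiple of $(0,1)$. The squared distance between them is
at least $\|\reg\|_\rho^2/5$. Hence the risk is at least $c_0c_2\tau_k^s/10$. \qed

\subsection{Principal component regression: part (c)}

The idea is to place an empirical eigenvalue at the threshold $\lambda$. A single unsampled point
then splits it into two eigenvalues, and KPCR keeps only one of them. Put
\[
  m=\lfloor n^{\min\{b/2,1/8\}}\rfloor,\qquad p=\frac{\log(2m)}n,\qquad\tau=p^{1/\alpha},\qquad
  \epsilon=n^{-1/4}.
\]
Then $\tau\asymp(\log n/n)^{1/\alpha}$. The estimates below hold for all sufficiently large $n$,
uniformly in $\lambda$.

If $\lambda>\tau$, take a one-point space with $K=\min\{\lambda,1\}/2$ and $\reg=K^{s/2}$. KPCR
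returns zero and has risk $K^s$, which suffices. From now on, assume $\lambda\le\tau$.

\emph{Construction.} Let $e_0,\dots,e_m$ be the standard basis of $\R^{m+1}$, and set
\[
  W=\sum_{i=1}^m(e_0e_i^\top+e_ie_0^\top),\qquad\Sigma_0=\lambda(I+\epsilon W).
\]
Note that $\|W\|=\sqrt m$. Let $\cX=\{1,\dots,m\}\cup\{-1,1\}^{m+1}$. Each integer $i$ has mass
$p$, and the sign vectors $\omega$ share the remaining mass equally. Define
$K(x,x')=\Phi(x)^\top\Phi(x')$, where
\[
  \Phi(i)=(\tau/p)^{1/2}e_i,\qquad\Phi(\omega)=(1-mp)^{-1/2}\Sigma_0^{1/2}\omega .
\]
Identify $\cH$ with $\R^{m+1}$, and let $\reg$ correspond to the vector
$\beta=\frac12\lambda^{(s-1)/2}e_0$.

\emph{Membership in $\cP_\infty$.} We have $T=\Sigma_0+\tau\sum_{i\ge1}e_ie_i^\top$, so
\[
  \operatorname{diag}(\lambda/2,\tau,\dots,\tau)\preceq T\preceq3\tau I .
\]
The eigenvalue condition holds because $3\tau\le3p\le(m+1)^{-1/b}$. The sum in \eqref{emb} equals
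$\Phi(x)^\top T^{\alpha-1}\Phi(x)$. By (F1), at an integer point this is at most
$\tau^\alpha/p=1$. At a sign vector, $\|\Phi(\omega)\|^2\le2\lambda(m+1)$, so it is at most
$4\lambda^\alpha(m+1)\le4p(m+1)\le1$.

By Jensen's inequality,
$\|\reg\|_s^2=\beta^\top T^{1-s}\beta\le\|\beta\|^2(e_0^\top Te_0)^{1-s}=1/4$. Finally,
$\reg(i)=0$, and $\|(I+\epsilon W)^{1/2}-I\|\le\epsilon\sqrt m$ gives
\[
  |\reg(\omega)|\le\tfrac12\lambda^{s/2}(1-mp)^{-1/2}\{1+\epsilon(m+1)\}\le1 .
\]

\emph{An event of constant probability.} Let $N_i$ be the number of occurrences of $i$ in the
sample. Then $T_X=D+\Sigma_0+\Delta$, where $D=\frac\tau{np}\sum_{i\ge1}N_ie_ie_i^\top$ and
$\Delta$ is the centered contribution of the sign vectors. Since
$\E\|\Delta\|_\HS^2\le4\lambda^2(m+1)^2/n$, Markov's inequality gives
$P(\|\Delta\|>\epsilon\lambda/24)=O(n^{-1/4})$.

Let $U$ count the integers $i$ with $N_i=0$. Then $\E U=m(1-p)^n\to1/2$ and
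$\E[U(U-1)]\le m^2e^{-2np}=1/4$. As $\ind{U=1}\ge U-U(U-1)$, the event
\[
  \{U=1\}\cap\{\|\Delta\|\le\epsilon\lambda/24\}
\]
has probability at least $1/5$. We work on this event, and let $i$ be the missing integer.

\emph{The discarded eigenvector.} Put $v_*=(e_0-e_i)/\sqrt2$ and
\[
  Z=\frac{T_X-\lambda I}{\epsilon\lambda}=\frac D{\epsilon\lambda}+W+\frac\Delta{\epsilon\lambda}.
\]
For a unit vector $v$, let $v_\perp$ be its part in the coordinates other than $0$ and $i$. Since
$\lambda\le\tau$ and $1/(\epsilon np)\ge24m+1$,
\[
  \frac{v^\top Dv}{\epsilon\lambda}\ge(24m+1)\|v_\perp\|^2 .
\]
Also $v^\top Wv\ge2v_0v_i-2\sqrt m\,\|v_\perp\|\ge2v_0v_i-\frac1{24}-24m\|v_\perp\|^2$.
Consequently,
\begin{equation}\label{Zlow}
  v^\top Zv\ge2v_0v_i+\|v_\perp\|^2-\tfrac1{12}=\tfrac{11}{12}-2(v^\top v_*)^2 .
\end{equation}
So $Z$ is positive definite on the orthogonal complement of $v_*$. On the other hand, $Dv_*=0$
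gives $v_*^\top Zv_*\le-23/24$. Thus $Z$ has exactly one negative eigenvalue, and that eigenvalue is
at most $-23/24$. By \eqref{Zlow}, its unit eigenvector $v$ satisfies $(v^\top v_*)^2\ge15/16$.
Hence $\|vv^\top-v_*v_*^\top\|\le1/4$, and so $|e_i^\top vv^\top e_0|\ge1/4$.

KPCR discards exactly the direction $v$, so it returns $\beta-vv^\top\beta$. The point $i$ alone
contributes $\tau(e_i^\top vv^\top\beta)^2\ge\tau\lambda^{s-1}/64$ to the loss. The risk is
therefore at least $\tau\lambda^{s-1}/320$, which proves (c) because $\lambda\le\tau$. \qed

\section{Proofs of Propositions~\ref{prop:smooth} and~\ref{prop:gated}}\label{app:props}

Let $z\ne0$ be a complex number with $|\arg z|\le3\pi/4$. Then $|t+z|\ge(t+|z|)/3$ for all
$t\ge0$. Extending the operators linearly and the inner product bilinearly, define
\[
  f_z=(T_X+z)^{-1}S_X^*\mathbf f,\qquad\ell_z(x)=n^{-1}\ip{K_x}{(T_X+z)^{-1}K_x}.
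\]

\begin{lemma}\label{lem:loo}
Let $x_{n+1}\sim\rx$ be independent of the sample. Then
$(\reg-f_z)(x_{n+1})=\{1+\ell_z(x_{n+1})\}R$ for a random variable $R$ with $\E|R|^2\le9A(|z|)$.
\end{lemma}

\begin{proof}
Let $G=(K(x_i,x_j)/n)_{i,j\le n+1}$, $\mathbf f_+=(\reg(x_i))_{i\le n+1}$ and
$\mathbf R=z(G+z)^{-1}\mathbf f_+$. The Schur complement of the leading $n\times n$ block of $G+z$
equals $z\{1+\ell_z(x_{n+1})\}$. Block inversion therefore gives the identity, with $R$ the last
coordinate of $\mathbf R$. By the spectral theorem and the formula for the minimum of the ridge
objective,
\[
  \sum_{i\le n+1}|R_i|^2\le9|z|\,\mathbf f_+^\top(G+|z|)^{-1}\mathbf f_+
  =9\min_{h\in\cH}\Bigl\{\sum_{i\le n+1}(\reg-h)(x_i)^2+n|z|\,\|h\|_\cH^2\Bigr\}.
\]
The right side has expectation at most $9(n+1)A(|z|)$, and the $R_i$ are exchangeable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
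In both cases, $r_\lambda(t)=\int z(t+z)^{-1}\,\omega(dz)$ for all $t\ge0$, where $\omega$ is a
complex measure on $\{|z|\ge\lambda,\ |\arg z|\le3\pi/4\}$ such that
$\int(|z|/\lambda)^{1/2}\,|\omega|(dz)$ is an absolute constant. For KRR, $\omega$ is the point mass
at $\lambda$. For gradient flow, Cauchy's formula gives $\omega(dz)=e^{z/\lambda}dz/(2\pi\mathrm iz)$
on the boundary of this region, oriented upward.

Setting $t=0$ shows that $\omega$ has total mass one. Hence
$g_\lambda(t)=\int(t+z)^{-1}\omega(dz)$ and $\reg-\bar f=\int(\reg-f_z)\,\omega(dz)$. On the support
of $\omega$ we have $|\ell_z|\le3\kappa^2/(n\lambda)$ and $A(|z|)\le(|z|/\lambda)A(\lambda)$.
Minkowski's inequality and Lemma~\ref{lem:loo} give
$\bias\le C\{1+\kappa^2/(n\lambda)\}^2A(\lambda)$. Lemma~\ref{lem:var} with $\alpha=1$ bounds the
variance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gated}]
Let $J$ be the first index with $\lambda_J\ge1$. If $J=0$, the risk is
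$\|\reg\|_\rho^2\le1\le\lambda_0^s$, so assume $J\ge1$. For $j<J$, write
$\ell_j(x)=n_j^{-1}\ip{K_x}{(T_j+\lambda_j)^{-1}K_x}$. When $C_0$ is large,
\[
  n_j\ge\tfrac12(1-2^{-\alpha})C_0\lambda_j^{-\alpha}\ge\lambda_j^{-\alpha}.
\]
Lemma~\ref{lem:inverse}, applied to block $j$, and \eqref{lev} then show that for every fixed $x$,
\[
  P(\ell_j(x)>1)\le\E\ell_j(x)\le2C_\alpha\lambda_j^{-\alpha}/n_j\le1/4 .
\]
Lemma~\ref{lem:loo} with $z=\lambda_j$ and Lemma~\ref{lem:var}, both applied to block $j$, give
\[
  \E\int(\hat f_j-\reg)^2\,\ind{\ell_j\le1}\,d\rx
  \le36A(\lambda_j)+\frac{Cd_{\lambda_j}}{n_j}
  \le C(\lambda_j^s+\lambda_j^{\alpha-b})\le C'2^j\lambda_0^s .
\]
The last step uses $s\le\alpha-b\le1$ and $\lambda_j<1$. Block $j$ is used at $x$ only if
$\ell_k(x)>1$ for all $k<j$. That event is independent of block $j$ and has probability at most
$4^{-j}$. Since $2^{-J}\le\lambda_0<1$, we conclude that
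\[
  \risk(\tilde f)\le C'\lambda_0^s\sum_{j<J}2^{-j}+4^{-J}\|\reg\|_\rho^2\le(2C'+1)\lambda_0^s .
  \qedhere
\]
\end{proof}

\section{Supporting results}\label{app:support}

The only concentration inequality we use is \cite[Lemma 1]{DFH} with $r=1/2$. It is derived there
from the operator Bernstein inequality of Minsker and Tropp.

\begin{lemma}\label{lem:DFH}
Assume \eqref{emb}, and let $T'$ be the empirical covariance operator of $n'$ independent draws from
$\rx$. If $6\kappa_\alpha^2/n'\le m^\alpha\le\kappa_\alpha^2$, then
\[
  P\Bigl(\|(T+m)^{-1/2}(T'-T)(T+m)^{-1/2}\|\ge\tfrac12\Bigr)
  \le4d_m\exp\Bigl(-\frac{3n'm^\alpha}{28\kappa_\alpha^2}\Bigr).
\]
\end{lemma}

We also use four standard facts about bounded self-adjoint operators.
\begin{description}
\item[(F1)] If $0\preceq U\preceq V$ and $0\le\theta\le1$, then $U^\theta\preceq V^\theta$
(the L\"owner--Heinz inequality). If $U$ is invertible, then also $V^{-\theta}\preceq U^{-\theta}$.
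\item[(F2)] If $S\succeq0$ is random with bounded trace and $c>0$, then
$\E\tr\{S(S+c)^{-1}\}\le\tr\{\E S(\E S+c)^{-1}\}$. This follows from the operator convexity of the
inverse.
\item[(F3)] The Fredholm determinant is multiplicative on trace-class perturbations of the identity,
and it is monotone for $\preceq$ on the positive invertible ones. For such a positive invertible
$U$, we have $\det(U+v\otimes v)=\det(U)\,(1+\ip v{U^{-1}v})$.
\item[(F4)] If $U$ and $V$ are compact and $\varphi$ is $L$-Lipschitz on an interval containing
their spectra, then $\|\varphi(U)-\varphi(V)\|_\HS\le L\|U-V\|_\HS$. Indeed, if $Ue=ae$ and
$Ve'=a'e'$, then $\ip e{\{\varphi(U)-\varphi(V)\}e'}=\{\varphi(a)-\varphi(a')\}\ip e{e'}$. Square
this identity and sum over two orthonormal eigenbases.
\end{description}

\end{document}
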